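\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Eb}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\title{Near-optimal Solutions of a Random Dynamic Program:\\
a Short Proof that the Scaling Exponent is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a subset of $\{1,\ldots,n\}$, earning $1$ for each chosen item and paying a random cost $\xi_i$ whenever $i$ and $i+1$ are both chosen. Aldous, Bordenave and Lelarge showed that, for i.i.d.\ costs, the least loss per item incurred by departing from the optimum at a fraction $\delta$ of the items has a limiting mean of order $\delta^2$. We give a short elementary proof of their theorem, under the same hypotheses. Any departure from the optimum can be cut into intervals, in such a way that the loss on an interval is controlled by the two costs at its ends and its length is controlled by the costs inside it. These costs are independent, so the lower bound is a first moment calculation. The upper bound comes from deleting single items, and the existence of the limit from subadditivity.
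\end{abstract}

{\bf Key words.} Dynamic programming, first moment method, near-optimal solutions, scaling exponent, subadditivity.

{\bf AMS subject classifications.} 60C05, 68Q25, 90C39.

\section{Introduction and Motivation}

\subsection{Near-optimal solutions and scaling exponents}

Suppose that a solution to a random optimization problem of size $n$ is required to differ from the optimal one in at least $\delta n$ places. How much must be lost? Aldous and Percus \cite{AP} proposed that for large $n$ and small $\delta$ the loss per item behaves like a power of $\delta$, and that the exponent could be used to classify problems. Their simulations and cavity calculations point to exponent $3$ for minimum matching and the traveling salesman problem. Aldous, Bordenave and Lelarge proved that the exponent is $2$ for minimum spanning trees \cite{MST}, and then for a problem on the line which is solvable by dynamic programming \cite{ABL}. This paper gives a simpler proof of the second result.

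The proof in \cite{ABL} introduces a Lagrange multiplier, builds stationary processes from the dynamic programming recursions, and identifies them as local weak limits. It then applies Kac's identity and estimates the smallest possible loss over a regeneration cycle of random length. Our argument uses none of these constructions. It works with finite $n$ throughout, and needs only the weak law of large numbers and Fekete's lemma on subadditive sequences.

\paragraph{Related work}
The only earlier proof we know is the one in \cite{ABL}, and we keep several of its ideas. (Section numbers refer to the arXiv version.) Lemma \ref{L-forced}, and its use to decouple the two sides of an item, come from section 3.1 there. Our upper bound follows the plan of section 3.2, with the one-item deletion that appears for another purpose in section 4.4. Section 4.5 computes the effect of flipping an alternating interval in terms of the costs at its ends, and bounds the chance that such expressions are small. Summing over intervals is suggested by the heuristic recalled below. What we add is the decomposition in Lemma \ref{L-cut}, which makes that summation rigorous, and a subadditivity proof that the limit exists, a step which section 4.2 of \cite{ABL} gives in outline by a different method. Every fact about the model that we need is proved here.

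The lower bound for spanning trees in the lattice \cite{MST} has the same overall shape as ours: a deterministic inequality followed by a bounded density estimate. The qualitative property that a positive distance from the optimum forces a positive loss is the asymptotic essential uniqueness of Aldous \cite{zeta}. See Chatterjee and Ray \cite{CR} for this and other notions of stability.

\subsection{The excursion heuristic}
\label{sec-heur}

In discussing the NK model, \cite[section 1.3]{ABL} argues informally as follows. A near-optimal solution should differ from the optimum on separate intervals, and should use just those which lose at most some small amount $\theta$ per item. If a given interval of length $\ell$ loses less than $x$ with probability about $p_\ell x$, then these intervals cover a fraction $\delta \approx \theta \sum_\ell \ell^2 p_\ell$ of the line. The loss per item is of order $\theta\delta$. This is of order $\delta^2$ provided $0<\sum_\ell \ell^2p_\ell<\infty$.

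The obstacle is that the loss on an interval depends on the optimum, and hence on all of the data. We will bound it below by a quantity that depends on only two costs.

\subsection{Model and result}

Let $(\xi_i, i\geq 0)$ be i.i.d.\ strictly positive random variables with distribution function $G$. As in \cite{ABL}, assume that
\begin{equation}
\mbox{$G$ has a density $g$ which is bounded, continuous, and positive at $1/2$.}
\label{G-assume}
\end{equation}
Intervals of items are intervals of integers, $[n]=[1,n]$, and a {\em pair} always means a set $\{i,i+1\}$ of two adjacent items. The {\em benefit} of a finite set $B$ of positive integers is
\[ f(B)=|B|-\sum_{i\geq 1}\xi_i\,\ind(\{i,i+1\}\subseteq B). \]
(The cost $\xi_0$ is never paid; it only simplifies notation.) An {\em optimal subset} of an interval is one that maximizes $f$ among the subsets of that interval. Let $A_n$ be an optimal subset of $[n]$, ties being broken by any measurable rule based on $\xi_1,\ldots,\xi_{n-1}$. For $0<\delta<1$ put
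\begin{equation}
\eps_n(\delta)=\frac1n\min\{f(A_n)-f(B):\ B\subseteq[n],\ |A_n\sd B|\geq\delta n\}.
\label{eps-def}
\end{equation}
We prove the main result of \cite{ABL}, which is Theorem 2 of that paper.

\begin{Theorem}
\label{th-main}
Under assumption (\ref{G-assume}), the limit $\bar\eps(\delta)=\lim_n\Eb\eps_n(\delta)$ exists for every $0<\delta<1$, and
\[ 0<\liminf_{\delta\downarrow0}\delta^{-2}\bar\eps(\delta)
\leq\limsup_{\delta\downarrow0}\delta^{-2}\bar\eps(\delta)<\infty. \]
\end{Theorem}

The proof is arranged as follows.
\begin{itemize}
\item Three consecutive costs below $1/2$ force a pair into the optimum, and an optimal set which contains a pair cannot omit a pair (section \ref{sec-opt}).
\item A fraction of order $\theta$ of the items can be deleted from the optimum at a loss below $\theta$ each. This gives the upper bound (section \ref{sec-upper}).
\item For any $B$, we cut $A_n\sd B$ into intervals on which $A_n$ alternates (section \ref{sec-cut}). Counting the intervals that could be flipped cheaply gives the lower bound (section \ref{sec-lower}).
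\item Joining two instances changes their optima in a bounded mean number of places, so $n\Eb\eps_n(\delta)$ is subadditive up to a constant (section \ref{sec-limit}).
\end{itemize}

\section{Analysis of optimal solutions}
\label{sec-opt}

\subsection{Forced items}

\begin{Lemma}
\label{L-forced}
If $\xi_{i-1}+\xi_i<1$, then $i$ belongs to every optimal subset of every interval containing $i$.
\end{Lemma}
{\bf Proof.} Adding $i$ to a set that lacks it raises the benefit by at least $1-\xi_{i-1}-\xi_i$. \qed

\medskip
The {\em inner costs} of an interval $[a,b]$ are $\xi_a,\ldots,\xi_{b-1}$. Call the interval {\em anchored} if some three consecutive inner costs are all below $1/2$, and {\em loose} otherwise. If these three costs are $\xi_{j-1},\xi_j,\xi_{j+1}$, then Lemma \ref{L-forced} applies to both $j$ and $j+1$. So an anchored interval $I$ contains a pair which lies in every optimal subset of every interval $J\supseteq I$.

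Let $q_\ell$ be the probability that a given interval of $\ell$ items is loose. Grouping its inner costs into disjoint triples shows that $q_\ell$ decays geometrically:
\begin{equation}
q_\ell\leq\left(1-G(1/2)^3\right)^{\lfloor(\ell-1)/3\rfloor},
\label{q-bound}
\end{equation}
where $G(1/2)>0$ by (\ref{G-assume}).

\subsection{Omitted pairs}

\begin{Lemma}
\label{L-omit}
Let $A$ be any optimal subset of $[n]$. Then $A^c=[n]\setminus A$ contains at most one pair. If $[n]$ is anchored, $A^c$ contains no pair.
\end{Lemma}
{\bf Proof.} Suppose there are pairs $\{i,i+1\}\subseteq A^c$ and $\{j,j+1\}\subseteq A$. Choose them with $|i-j|$ minimal, and assume by symmetry that $i<j$. Then $A\cap[i+2,j]$ contains no pair. Move each of its items one step to the left, as in Figure 1. This preserves the size of $A$, breaks the pair $\{j,j+1\}$ and creates no new pair. The benefit rises by $\xi_j>0$, which is impossible.
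\[
\begin{array}{lcccccccc}
 & i & i+1 & & & & & j & j+1\\
\mbox{before} & \circ&\circ&\bullet&\circ&\bullet&\circ&\bullet&\bullet\\
\mbox{after}  & \circ&\bullet&\circ&\bullet&\circ&\bullet&\circ&\bullet
\end{array}
\]
\centerline{{\bf Figure 1.} The shift. Chosen items are drawn as $\bullet$ and the others as $\circ$.}

\medskip
So if $A$ contains a pair, as it does when $[n]$ is anchored, then $A^c$ contains none. If $A$ contains no pair, comparison with the set of odd items gives $|A|\geq n/2$. Then $A$ meets at least $2|A|-2\geq n-2$ of the $n-1$ pairs in $[n]$. \qed

\medskip
A consequence is that any shortfall in distance from the optimum can be made up at a loss of at most $1$ per item, however large the costs are.

\begin{Lemma}
\label{L-repair}
Let $n\geq1/(1-\delta)$. If $B\subseteq[n]$ and $|A_n\sd B|\geq\delta n-r$ for an integer $r\geq0$, then
\[ n\eps_n(\delta)\leq f(A_n)-f(B)+r. \]
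In particular $\eps_n(\delta)\leq1$.
\end{Lemma}
{\bf Proof.} It suffices to show that, as long as $|A_n\sd B|<\delta n$, we can increase $|A_n\sd B|$ by one while lowering $f(B)$ by at most $1$. If $B$ meets $A_n$, delete a common item from $B$. Otherwise $B\subseteq A_n^c$. Since $|A_n\sd B|<\delta n\leq n-1$, the set $A_n^c\setminus B$ has at least two items. By Lemma \ref{L-omit} at most one of them has a neighbor in $B$, and adding any other to $B$ raises the benefit.

For the last assertion take $B=A_n$ and $r=n$. \qed

\section{The upper bound in Theorem \ref{th-main}}
\label{sec-upper}

By (\ref{G-assume}) there are $0<\eta<1/4$ and $\gamma>0$ such that $g(x)\geq\gamma$ whenever $|x-1/2|\leq2\eta$. For $0<\theta\leq\eta$, let $\Omega_i$ be the event that
\[ \xi_{i-2}<\tfrac12-\eta,\qquad
\tfrac12<\xi_{i-1}<\tfrac12+\eta,\qquad
1-\theta<\xi_{i-1}+\xi_i<1,\qquad
\xi_{i+1}<\tfrac12-\eta. \]
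Conditioning on $\xi_{i-1}$ gives $\Pb(\Omega_i)\geq c\theta$, where $c=\gamma^4\eta^3$. If $1<i<n$ and $\Omega_i$ occurs, Lemma \ref{L-forced} puts all of $i-1,i,i+1$ in $A_n$. Deleting $i$ then loses $1-\xi_{i-1}-\xi_i<\theta$.

Given $\delta\leq c\eta/5$, take $\theta=5\delta/c$ and consider the indices $i=4,8,12,\ldots$ below $n$. The corresponding events $\Omega_i$ are independent and have common probability at least $5\delta$. By the weak law of large numbers, at least $\lceil\delta n\rceil$ of them occur with probability tending to $1$. In that case delete $\lceil\delta n\rceil$ of the corresponding items from $A_n$. No two are adjacent, so the losses add and $n\eps_n(\delta)\leq\theta\lceil\delta n\rceil$. In the remaining case use the bound $\eps_n(\delta)\leq1$ of Lemma \ref{L-repair}. We obtain
\begin{equation}
\limsup_n\Eb\eps_n(\delta)\leq 5\delta^2/c,\qquad 0<\delta\leq c\eta/5.
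\label{upper}
\end{equation}

\section{Proof of Theorem \ref{th-main}: the lower bound and the limit}

\subsection{A decomposition lemma}
\label{sec-cut}

For an interval $I=[a,b]$ define
\[ Y(I)=\min\left\{|u+v\xi_{a-1}+w\xi_b|:\ u,v,w\in\{-1,0,1\},\mbox{ not all zero}\right\}. \]
This variable involves neither the optimum nor the inner costs of $I$. Each of the $24$ expressions with $(v,w)\neq(0,0)$ has modulus at most $x$ with probability at most $2x\sup g$. The other two have modulus $1$. So, with $K=1+48\sup g$,
\begin{equation}
\Pb(Y(I)\leq x)\leq Kx,\qquad x\geq0.
\label{Y-bound}
\end{equation}
The key step is the following deterministic inequality.

\begin{Lemma}
\label{L-cut}
Suppose $[n]$ is anchored. Let $A$ be any optimal subset of $[n]$, and let $B\subseteq[n]$. Then $A\sd B$ can be partitioned into loose intervals $I_1,\ldots,I_k$ such that
\[ f(A)-f(B)\geq\sum_{s=1}^k Y(I_s). \]
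\end{Lemma}
{\bf Proof.} Split $A\sd B$ into its maximal intervals, and cut these again between $i$ and $i+1$ whenever $\{i,i+1\}\subseteq A$ (Figure 2). The resulting pieces $I_1,\ldots,I_k$ contain no pair of $A$, so they are loose.
\[
\begin{array}{lcc|cccc|cc|ccc}
 &1&2&3&4&5&6&7&8&9&10&11\\
A&\bullet&\bullet&\circ&\bullet&\circ&\bullet&\bullet&\circ&\bullet&\circ&\bullet\\
B&\bullet&\bullet&\bullet&\circ&\bullet&\circ&\circ&\bullet&\bullet&\circ&\bullet
\end{array}
\]
\begin{quote}
{\bf Figure 2.} Here the pieces are $[3,6]$ and $[7,8]$. Flipped separately they lose $\xi_2-\xi_6$ and $\xi_8-\xi_6$. Flipped together they lose $\xi_2+\xi_8-\xi_6$.
\end{quote}

Write $L(D)=f(A)-f(A\sd D)\geq0$ for the loss from flipping a set $D\subseteq[n]$. We claim that
\begin{equation}
f(A)-f(B)\geq\sum_{s=1}^k L(I_s).
\label{super}
\end{equation}
Compare the two sides, one term of $f$ at a time. The reward for an item contributes equally to both, and so does the cost of a pair that meets at most one piece. A pair $\{i,i+1\}$ that meets two pieces is one where we cut, so it lies in $A$. It contributes $-\xi_i$ to the left side and $-2\xi_i$ to the right. This proves (\ref{super}).

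It remains to show that $L(I)\geq Y(I)$ for each piece $I=[a,b]$. The piece contains no pair of $A$, and by Lemma \ref{L-omit} no pair of $A^c$, so $A$ alternates on $I$. Hence the sizes of $A$ and $A\sd I$ differ by at most one, and neither set pays an inner cost of $I$. Therefore
\[ L(I)=u+v\xi_{a-1}+w\xi_b,\qquad u,v,w\in\{-1,0,1\}, \]
where $u=|A|-|A\sd I|$, and $v$ and $w$ are the changes in the indicators that $\xi_{a-1}$ and $\xi_b$ are paid.

Suppose that $u=v=w=0$. Then $A\sd I$ is also optimal. Since $I$ is loose, it is not all of $[n]$, and by symmetry we may assume $b<n$. One of the two optimal sets $A$ and $A\sd I$ omits $b$, and so contains $b+1$ by Lemma \ref{L-omit}. The other then contains both $b$ and $b+1$. Thus exactly one of them pays $\xi_b$, contradicting $w=0$. So $u,v,w$ are not all zero, and $L(I)=|L(I)|\geq Y(I)$. \qed

\medskip
Almost surely $Y(I)>0$ for every interval $I$, so the lemma also gives uniqueness.

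\begin{Corollary}
\label{C-unique}
Almost surely, if $[n]$ is anchored then it has only one optimal subset.
\end{Corollary}

\subsection{Proof of the lower bound}
\label{sec-lower}

Fix $\theta>0$. Call an interval $I\subseteq[n]$ {\em cheap} if it is loose and $Y(I)\leq\theta|I|$. Let $S$ be the sum of the lengths of all cheap intervals. The two conditions on $I$ involve disjoint sets of costs, so they are independent. There are at most $n$ intervals of each length, so (\ref{Y-bound}) gives
\begin{equation}
\Eb S\leq n\sum_{\ell\geq1}\ell\cdot q_\ell\cdot K\theta\ell=C\theta n,
\qquad\mbox{where } C=K\sum_{\ell\geq1}\ell^2q_\ell.
\label{ES}
\end{equation}
The constant $C$ is finite by (\ref{q-bound}).

In Lemma \ref{L-cut} the cheap pieces have total length at most $S$, and every other piece has $Y(I)>\theta|I|$. So if $[n]$ is anchored, then $f(A_n)-f(B)\geq\theta(|A_n\sd B|-S)$ for every $B\subseteq[n]$. Since $\eps_n(\delta)$ is always nonnegative,
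\[ n\eps_n(\delta)\geq\theta\left(\delta n\,\ind([n]\mbox{ is anchored})-S\right). \]
Taking expectations gives $\Eb\eps_n(\delta)\geq\theta((1-q_n)\delta-C\theta)$. With $\theta=\delta/(2C)$ we conclude that
\begin{equation}
\liminf_n\Eb\eps_n(\delta)\geq\frac{\delta^2}{4C},\qquad0<\delta<1.
\label{lower}
\end{equation}

\subsection{Existence of the limit}
\label{sec-limit}

Fix $0<\delta<1$ and put $n_0=\lceil1/(1-\delta)\rceil$. Write $a_n=n\Eb\eps_n(\delta)$ and $Q=\sum_{\ell\geq1}q_\ell<\infty$. By Lemma \ref{L-repair}, $0\leq a_n\leq n$ for $n\geq n_0$.

\begin{Lemma}
\label{L-subadd}
For $m,n\geq n_0$ we have $a_{m+n}\leq a_m+a_n+2Q+2$.
\end{Lemma}
{\bf Proof.} Let $A=A_{m+n}$ and $A'=A_m$. Let $A''$ be the optimal subset of $[m+1,m+n]$ selected by the rule for size $n$, applied to the inner costs of that interval. Put $R=|A\sd(A'\cup A'')|$. We first show that $\Eb R\leq2Q$.

Let $1\leq\ell\leq m$, and suppose $[m-\ell+1,m]$ is anchored. Then it contains an item $j$ that lies in both $A$ and $A'$. Any set $X$ containing $j$ satisfies
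\[ f(X)=f(X\cap[1,j])+f(X\cap[j,\infty))-1. \]
So exchanging the parts of $A$ and $A'$ that lie in $[1,j]$ preserves the sum of their benefits. Neither benefit can rise, so both new sets are optimal. By Corollary \ref{C-unique} for $[m]$, the exchange almost surely leaves $A'$ unchanged, which means that $A$ and $A'$ agree on $[1,j]$. It follows that $A$ and $A'$ differ at $\ell$ or more items of $[m]$ with probability at most $q_\ell$. Summing over $\ell$, and arguing symmetrically for $A''$, gives $\Eb R\leq2Q$.

Now let $B'$ and $B''$ attain the minimum (\ref{eps-def}) for $A'$ and $A''$ in their respective intervals. Put $B=(B'\setminus\{m\})\cup B''$, a set which does not pay $\xi_m$. Then
\[ f(B)\geq f(B')+f(B'')-1,\qquad |A\sd B|\geq\delta(m+n)-R-1. \]
Also $f(A)\leq f(A')+f(A'')$, because waiving the cost $\xi_m$ cannot lower the benefit of $A$. Lemma \ref{L-repair} with $r=R+1$ now gives
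\[ (m+n)\eps_{m+n}(\delta)\leq[f(A')-f(B')]+[f(A'')-f(B'')]+R+2, \]
and we take expectations. \qed

\medskip
Thus $b_n=a_n+2Q+2$ is finite and nonnegative, and satisfies $b_{m+n}\leq b_m+b_n$, for $m,n\geq n_0$. By Fekete's lemma \cite{Fekete}, $b_n/n$ converges to $\inf_{m\geq n_0}b_m/m$. (The restriction on the indices is harmless: for fixed $m\geq n_0$ write $n=km+r$ with $m\leq r<2m$, so that $b_n\leq kb_m+b_r$.) Hence $\bar\eps(\delta)=\lim_n a_n/n$ exists. Together with (\ref{upper}) and (\ref{lower}), this proves Theorem \ref{th-main}. \qed

\section{Final remarks}

\subsection{Assumptions on $G$}

No moment condition on the costs was used, and each part of the proof needs less than (\ref{G-assume}).
\begin{itemize}
\item The limit exists whenever $G$ is continuous and $G(1/2)>0$. Continuity is enough to make $Y(I)>0$ almost surely, which is all that Corollary \ref{C-unique} requires.
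\item The lower bound holds whenever $G$ has a bounded density and $G(1/2)>0$.
\item The upper bound holds whenever $G$ has a density bounded away from zero near $1/2$.
\end{itemize}

\subsection{Parallels with the NK model}

The series in (\ref{ES}) is the one predicted in section \ref{sec-heur}, with $Kq_\ell$ in place of $p_\ell$. It takes this product form because an alternating interval pays no inner cost, either before or after it is flipped. In the NK model the loss on an excursion does depend on the weights inside it. The argument above therefore does not settle the conjecture of \cite{ABL} for that model.

\end{document}
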